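\documentclass[a4paper,aps,onecolumn,prl,10pt,notitlepage]{revtex4-1}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Bb}{\mathbf{b}}
\newcommand{\Br}{\mathbf{r}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{{|\!|\!|#1|\!|\!|}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Quadratic stochastic Euclidean bipartite matching problem in a composite medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quadratic matching of two sets of $N$ points drawn on a planar domain $\Omega$ from a density $\rho$ that is only measurable, satisfies $a\le|\Omega|\rho\le b$, and may depend on $N$. We prove that the electrostatic formula of Caracciolo and Sicuro gives the average optimal cost and the optimal displacements at leading order, uniformly in $\rho$, provided that $\rho$ does not oscillate at or below the length $\sqrt{\ln N/N}$. For periodic densities on the torus this condition is also necessary, and we find the cost in every regime. The known law $|\Omega|\ln N/(2\pi N)$ turns out not to be uniform in the density. It is the minimum of the cost over $\rho$, and the maximum is asymptotically larger by the exact factor $(2a+b-1)/[a(b+1)]$.
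\end{abstract}
\maketitle

The \textit{Euclidean bipartite matching problem} is the discrete form of Monge's transport problem. Two sets of points, $\mR=\{\Br_i\}_{i=1}^N$ and $\mB=\{\Bb_i\}_{i=1}^N$, are given in a domain $\Omega$, and they have to be paired. In the quadratic case the optimal cost is
\begin{equation}
\mathcal C\coloneqq\min_{\pi\in\mathcal S_N}\frac1N\sum_{i=1}^N|\Bb_{\pi(i)}-\Br_i|^2=W^2(\rho_\mR,\rho_\mB),
\end{equation}
where $W$ is the quadratic Wasserstein distance and $\rho_\mR,\rho_\mB$ are the empirical measures. We write $\mu_i\coloneqq\Bb_{\pi(i)}-\Br_i$ for the optimal displacements. In the \textit{stochastic} problem the $2N$ points are independent with density $\rho$, and the main object is the \textit{average optimal cost} (\textsc{aoc}) $E_N(\rho)\coloneqq\E\,\mathcal C$.

For uniform points in the plane, Ajtai, Koml\'os and Tusn\'ady \cite{AKT} found that a typical displacement has order
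\begin{equation}
\ell\coloneqq\sqrt{\ln N/N},
\end{equation}
which exceeds the distance $N^{-1/2}$ between neighbors. The constant in the \textsc{aoc} was predicted in \cite{CLPS} and proved by Ambrosio, Stra and Trevisan \cite{AST}. For a general density, Caracciolo and Sicuro \cite{CS} argued that the displacement is the electric field generated by the charge $\varrho\coloneqq\rho_\mR-\rho_\mB$ in a medium with dielectric function $\rho$. With a cutoff at the distance between neighbors, this gives a formula for the \textsc{aoc}.

Much has since been proved for a \textit{fixed} density. Ambrosio, Goldman and Trevisan \cite{AGT} settled a conjecture of Benedetto and Caglioti \cite{BC} by establishing the \textit{area law}
\begin{equation}\label{area}
E_N(\rho)\sim|\Omega|\frac{\ln N}{2\pi N}
\end{equation}
for positive H\"older densities on Lipschitz domains. In a recent preprint, Xu \cite{Xu} obtains the term of order $1/N$ for smooth densities. The displacements were studied in \cite{AGlT,GH} for the uniform density, and by Clozeau and Mattesini \cite{CM} for nonuniform densities on closed surfaces. For uniform points on the torus and other powers of the distance, Armegioiu, Goldman, Grotto and Trevisan \cite{AGGT} express the leading constant through a parabolic Monge--Amp\`ere equation.

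In all these results $\rho$ is chosen before $N\to\infty$, and the dielectric function disappears from the leading term. Here we treat all measurable densities between two constants at once, including those with structure on scales that shrink with $N$. The dielectric function then matters at leading order. We prove the formula of \cite{CS} with an error that is uniform in $\rho$ (Theorem~\ref{th1}). We show that it can fail by a constant factor even when $\rho$ is almost constant between neighboring points, and we find what replaces it in a periodic medium (Theorems~\ref{th2} and~\ref{th3}). Finally, we determine the best and the worst \textsc{aoc} over the whole class (Theorem~\ref{th4}).

Let $\Omega$ be the flat torus $\T=\R^2/\Z^2$ or a bounded connected Lipschitz domain of $\R^2$. In the second case we may assume, after a similarity, that $\overline\Omega\subset(0,\frac12)^2\subset\T$. Densities are extended by zero, and integrals and norms are on $\T$ unless otherwise stated. Fix $0<a<1<b$, and let $\mP$ be the set of probability densities with $a\le|\Omega|\rho\le b$ on $\Omega$. Constants $C$ depend only on $\Omega,a,b$, and $N$ is large.

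Let $0=\lambda_0<\lambda_1\le\dots$ be the eigenvalues of $-\nabla\cdot(\rho\nabla f)=\lambda\rho f$ with Neumann conditions. Comparison with the Laplacian gives $k/C\le\lambda_k\le Ck$. Written in eigenmodes and cut off at $N$ modes, the prediction of \cite{CS} for the \textsc{aoc} is
\begin{equation}
T_N(\rho)\coloneqq\frac2N\sum_{k=1}^N\frac1{\lambda_k}.
\end{equation}

To define the field we use a cutoff in real space. Put $\kappa\coloneqq(\ln N)^{-1/4}$ and $r\coloneqq\kappa\ell$. The Voronoi cells of a maximal $r$-separated set divide $\Omega$ into $n\asymp r^{-2}$ cells $Q$, of diameter at most $2r$ and area at least $r^2/C$. Let $\Pi$ be the operator that averages over each cell with weight $\rho$. On $Q$ we set $u_\mR\coloneqq\rho_\mR(Q)/\rho(Q)$ and $u_\mB\coloneqq\rho_\mB(Q)/\rho(Q)$; outside $\Omega$ both equal $1$. The potential $\varphi$ solves the Neumann problem
\begin{equation}
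\nabla\cdot(\rho\nabla\varphi)=\tilde\varrho\coloneqq(u_\mR-u_\mB)\rho,\qquad\int\varphi\rho=0 .
\end{equation}

\begin{theorem}\label{th1}
Let $\omega\coloneqq\sup_{|h|\le\ell}\|\rho(\cdot+h)-\rho\|_1$. There are $C,\alpha>0$, depending only on $\Omega,a,b$, such that for every $\rho\in\mP$
\begin{gather}
-C\Big(\omega+\frac1{\ln N}\Big)^{\alpha}\le\frac{E_N(\rho)-T_N(\rho)}{\ell^2}\le\frac{C}{(\ln N)^{\alpha}},\label{main}\\
\E\,\frac1N\sum_{i=1}^N\big|\mu_i-(\Pi\nabla\varphi)(\Br_i)\big|^2\le C\Big(\omega+\frac1{\ln N}\Big)^{\alpha}\ell^2 .\label{displ}
\end{gather}
\end{theorem}

For a fixed H\"older density, Weyl's law reduces Eq.~\eqref{main} to Eq.~\eqref{area}. As in \cite{AST}, we bound the cost from above by a flow and from below by a test function. Since no second derivatives of $\varphi$ are available, we use Meyers' estimate, which also appears in \cite{CM}, and a Lipschitz truncation.

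\textit{Step 1: the linear problem.} We write $\tn f_q\coloneqq(\E\int|f|^q)^{1/q}$. Sobolev functions on $\Omega$ are extended to $\T$ by a fixed linear operator that preserves constants and is bounded for each seminorm $\|\nabla f\|_q$ \cite{Stein}. Independence and the binomial moment bounds give
\begin{equation}\label{cov}
\E\Big[\int f\,d\varrho\int f'd\varrho\Big]=\frac2N\operatorname{Cov}_\rho(f,f'),\qquad
\tn{u_\mR-1}_q=\tn{u_\mB-1}_q\le C_q\kappa .
\end{equation}
Let $f_k$ be the eigenfunctions, normalized in $L^2(\rho)$, and let $c_k\coloneqq\int(\Pi f_k)^2\rho$. Then $\sum_kc_k=n$. Poincar\'e's inequality, applied to the extension of $f_k$ on the balls of radius $r$ containing the cells, gives $1-Cr^2\lambda_k\le c_k\le1$. Since $\int f\tilde\varrho=\int\Pi f\,d\varrho$, the energy $\mathcal E\coloneqq\int\rho|\nabla\varphi|^2$ satisfies
\begin{equation}\label{energy}
\E\,\mathcal E=\frac2N\sum_{k\ge1}\frac{c_k}{\lambda_k}=\frac2N\sum_{k=1}^n\frac1{\lambda_k}+O\Big(\frac1N\Big)=T_N+O\Big(\frac{\ln\ln N}N\Big),
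\qquad \E\int\rho\varphi^2\le\frac CN .
\end{equation}

Let $P_s=e^{s\Delta}$ be the heat semigroup of $\T$, with kernel $K_s$. Put $s_0\coloneqq(\ln N)^2/N$ and
\[
\tilde g\coloneqq\nabla\Delta^{-1}\tilde\varrho,\qquad g\coloneqq\nabla\Delta^{-1}P_{s_0}\varrho .
\]
We claim that
\begin{equation}\label{g}
\tn g_4+\tn{\tilde g}_4\le C\ell,\qquad\tn{\nabla g}_2\le C\kappa^4,\qquad\tn{g-\tilde g}_2\le C\kappa\ell .
\end{equation}
At a point $x$, both fields have the form $\int f\,d\varrho$ with $|f(y)|\le C/(|x-y|+r)$. Their fourth moments are at most $C(N^{-2}\|f\|_2^4+N^{-3}\|f\|_4^4)\le C\ell^4$. Next, $\tn{\nabla g}_2^2=\tn{P_{s_0}\varrho}_2^2\le C/(Ns_0)$. Finally, by Eq.~\eqref{cov} the Fourier coefficient of $P_{s_0}\varrho-\tilde\varrho$ at $k\in\Z^2$ has mean square at most $CN^{-1}\min(1,s_0|k|^2)$. Thus the modes $|k|\le1/r$ contribute $O(\ln\ln N/N)$ to $\tn{g-\tilde g}_2^2$. The others contribute at most $r^2\tn{P_{s_0}\varrho-\tilde\varrho}_2^2\le C/N$.

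Meyers' estimate for the Neumann problem on a Lipschitz domain \cite{Meyers} gives $p\in(2,4]$, depending only on $\Omega,a,b$, such that $\|\nabla\varphi\|_{L^p(\Omega)}\le C\sup\{\int f\tilde\varrho:\|\nabla f\|_{L^{p/(p-1)}(\Omega)}\le1\}$. The right side is at most $C\|\tilde g\|_p$, so
\begin{equation}\label{meyers}
\tn{\nabla\varphi}_p\le C\ell .
\end{equation}

\textit{Step 2: the upper bound.} Let $\nu_0,\nu_1$ be probability densities on $\Omega$, and let $J$ be a flux between them, that is, $\int f(\nu_1-\nu_0)=\int_\Omega J\cdot\nabla f$ for all smooth $f$. The Benamou--Brenier formula bounds $W^2(\nu_0,\nu_1)$ both by $\int_\Omega|J|^2/\min(\nu_0,\nu_1)$ and by $4\int_\Omega|J|^2/\nu_1$ \cite{BB}. Put $\nu_i^\delta\coloneqq(1-\delta)\nu_i+\delta\rho$. The first bound and the convexity of $W^2$ give
\begin{equation}\label{mix}
W(\nu_0,\nu_1)\le\sqrt\delta\,\big[W(\nu_0,\rho)+W(\nu_1,\rho)\big]+\Big(\int_\Omega\frac{|J|^2}{\min(\nu_0^\delta,\nu_1^\delta)}\Big)^{1/2}.
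\end{equation}
Take $\nu_0=u_\mR\rho$, $\nu_1=u_\mB\rho$ and $J=\rho\nabla\varphi$. The second bound and the computation in Eq.~\eqref{energy} give $\E W^2(\nu_i,\rho)\le C\ell^2$. Moreover $\rho/\min(\nu_0^\delta,\nu_1^\delta)\le1+\delta^{-1}(|u_\mR-1|+|u_\mB-1|)$. By H\"older's inequality and Eqs.~\eqref{cov} and \eqref{meyers}, the last integral in Eq.~\eqref{mix} has mean at most $T_N+C\kappa\ell^2/\delta$. Each $\nu_i$ is within distance $2r$ of the corresponding empirical measure. Choosing $\delta=\kappa^{2/3}$, we obtain $E_N\le T_N+C\kappa^{1/3}\ell^2$.

\textit{Step 3: the lower bound.} For $f\in H^1(\T)$ define
\begin{equation}\label{J}
\mJ(f)\coloneqq\int\big(2\tilde g\cdot\nabla f-\rho|\nabla f|^2\big)=\mathcal E-\int\rho|\nabla f-\nabla\varphi|^2 .
\end{equation}
The Lipschitz truncation \cite{AF} of $f\in W^{1,p}(\T)$ at level $\lambda$ is a function $f^\lambda$ with $|\nabla f^\lambda|\le C\lambda$ and $|\{f^\lambda\ne f\}|\le C\lambda^{-p}\|\nabla f\|_p^p$. Consequently
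\begin{equation}\label{trunc}
\|\nabla f^\lambda\|_p\le C\|\nabla f\|_p,\qquad\|\nabla f^\lambda-\nabla f\|_2^2\le C\lambda^{2-p}\|\nabla f\|_p^p .
\end{equation}

\begin{lemma}\label{dual}
Let $f$ be a random function with $\tn{\nabla f}_p\le C\ell$, and let $1\le M\le\kappa^{-1/5}$. Let $\eta$ be a standard mollifier of radius $M^2\ell$, and put $\psi\coloneqq\eta*f^{M\ell}$. Then
\begin{gather}
\E\mJ(\psi)\ge\E\int\big(2\tilde g\cdot\nabla f-(\eta*\rho)|\nabla f|^2\big)-CM^{1-p/2}\ell^2,\label{d1}\\
0\le\E\,\frac1N\sum_i|\mu_i-\nabla\psi(\Br_i)|^2\le E_N-\E\mJ(\psi)+C\ell^2/M.\label{d2}
\end{gather}
\end{lemma}
\begin{proof}
By Jensen's inequality, $\mJ(\psi)\ge\int\big(2(\eta*\tilde g)\cdot\nabla f^{M\ell}-(\eta*\rho)|\nabla f^{M\ell}|^2\big)$. Eq.~\eqref{g} gives $\tn{\eta*\tilde g-\tilde g}_2\le C\kappa\ell$, so Eq.~\eqref{d1} follows from Eq.~\eqref{trunc}.

We have $|\nabla\psi|\le CM\ell$ and $|\nabla^2\psi|\le C/M$. Taylor's formula along each edge of the matching gives
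\[
\frac1N\sum_i|\mu_i-\nabla\psi(\Br_i)|^2\le\Big(1+\frac CM\Big)\mathcal C+2\int\psi\,d\varrho+\int|\nabla\psi|^2d\rho_\mR .
\]
Replacing $\varrho$ by $\tilde\varrho$ and $\rho_\mR$ by $u_\mR\rho$ costs $O(M\ell r)$. Replacing $u_\mR$ by $1$ then costs $O(M^2\kappa\ell^2)$ in mean. The last two terms become $-\mJ(\psi)$, and $E_N\le C\ell^2$ by Step 2.
\end{proof}

Apply the lemma to $f=\varphi$ with $M=\max\{1,(\omega+\kappa)^{-1/5}\}$, and put $\beta\coloneqq M^{1-p/2}+(M^2\omega)^{1-2/p}$. Since $\|\eta*\rho-\rho\|_1\le CM^2\omega$, H\"older's inequality and Eq.~\eqref{d1} give $\E\mJ(\psi)\ge\E\,\mathcal E-C\beta\ell^2$. With Eqs.~\eqref{d2} and \eqref{energy}, this proves the lower bound in Eq.~\eqref{main}.

Together with Step 2, it also shows that the middle term of Eq.~\eqref{d2} is at most $C(\beta+\kappa^{1/3})\ell^2$. Finally,
\[
\frac1N\sum_i|\nabla\psi-\Pi\nabla\varphi|^2(\Br_i)\le Cr^2+2\int|\nabla\psi-\nabla\varphi|^2u_\mR\rho .
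\]
By H\"older's inequality, $u_\mR$ can be replaced by $1$ at a mean cost $O(\kappa\ell^2)$. By Eq.~\eqref{J}, the remaining integral has mean at most $C\beta\ell^2$. This proves Eq.~\eqref{displ} and Theorem~\ref{th1}.

The next three theorems are proved in the Supplemental material.

\paragraph{Matching problem in a periodic medium}
Let $\sigma$ be a nonconstant measurable $\Z^2$-periodic function of mean one, bounded between two positive constants. Its effective conductivity is the symmetric matrix $A$ given by
\begin{equation}\label{A}
h\cdot Ah=\min_{w\in H^1(\T)}\int\sigma|h+\nabla w|^2,\qquad\text{and we put}\quad\sR\coloneqq(\det A)^{-1/2}.
\end{equation}
We have $A\le I$, and $A=I$ would force $\nabla\sigma=0$. Hence $\sR>1$. We take $\rho\propto\sigma(x/\eps)$ on $\Omega$ with $\eps=\eps_N\to0$. On the torus, $1/\eps$ is an integer.

\begin{theorem}\label{th2}
In the periodic medium,
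\begin{equation}\label{Tper}
T_N=\frac{|\Omega|}{2\pi N}\Big[\ln N+(\sR-1)\ln\min(N,\eps^{-2})\Big]+o(\ell^2).
\end{equation}
If $\eps/\ell\to\infty$, then $E_N\sim T_N$. If $\eps/\ell\to0$, then $E_N\sim|\Omega|\ln N/(2\pi N)\sim T_N/\sR$.
\end{theorem}

For $\eps\sim N^{-z}$, the ratio of the \textsc{aoc} to the area law thus tends to $1+2z(\sR-1)$ when $z<\frac12$, and it drops to $1$ at $z=\frac12$. For example, a checkerboard with values $1\pm v$ has $\sR=(1-v^2)^{-1/2}$ by Keller--Dykhne duality \cite{JKO}. In the window $N^{-1/2}\ll\eps\ll\ell$, each period cell holds a diverging number of points, and yet the formula of \cite{CS} is too large by the factor $\sR$.

\paragraph{Matching problem on the torus at the critical period}
When $\eps\asymp\ell$ the medium responds nonlinearly. Call \textit{cell plan} the law of a pair $(y,v)\in\T\times\R^2$ such that $v$ is square integrable and both $y$ and $y+v$ have density $\sigma$ on $\T$. The cost of a mean displacement $q$ is
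\begin{equation}\label{cell}
F_0(q)\coloneqq\inf\Big\{\int|v|^2d\pi:\ \pi\text{ a cell plan},\ \int v\,d\pi=q\Big\}.
\end{equation}
Related problems with a prescribed rotation vector were studied by Wolansky \cite{Wol}. Let $F(\tau,q)$ be the solution of
\begin{equation}\label{MA}
\partial_\tau F=\tfrac12\sqrt{\det\nabla_q^2F},\qquad F(0,\cdot)=F_0,
\end{equation}
that is convex in $q$ and has $F-|q|^2$ periodic. Precisely, $F$ is the uniform limit of the smooth solutions with regularized data, which are constructed in the Supplemental material.

\begin{theorem}\label{th3}
Let $\Omega=\T$ and $\ln N/(2\pi N\eps^2)\to t\in(0,\infty)$. Then
\begin{equation}
E_N\sim\frac{F(t,0)}{t}\,\frac{\ln N}{2\pi N},\qquad\text{and}\qquad1<\frac{F(t,0)}t<\sR .
\end{equation}
\end{theorem}

Passing to subsequences, we conclude that in a periodic medium on the torus $E_N\sim T_N$ \textit{if and only if} $\eps/\ell\to\infty$. The flow in Eq.~\eqref{MA} was introduced into the matching problem in \cite{AGGT}, with a power of $|q|$ as initial datum. Here the cost is quadratic, and the nonlinearity comes from the medium through Eq.~\eqref{cell}. Our proof differentiates along the heat flow, in place of the Wiener chaos construction of \cite{AGGT}.

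\paragraph{Matching problem with extremal densities}
The last result needs no condition on the oscillations of $\rho$.

\begin{theorem}\label{th4}
For every $\Omega$ as above, as $N\to\infty$,
\begin{equation}\label{extr}
\inf_{\rho\in\mP}E_N(\rho)\sim|\Omega|\frac{\ln N}{2\pi N},\qquad
\sup_{\rho\in\mP}E_N(\rho)\sim\frac{2a+b-1}{a(b+1)}\,|\Omega|\frac{\ln N}{2\pi N}.
\end{equation}
\end{theorem}

The factor is the inverse of the Hashin--Shtrikman lower bound \cite{HS} for a mixture of the conductivities $a$ and $b$ with mean one. For $a=\frac12$ and $b=2$ it equals $\frac43$. The supremum is approached by a periodic packing of coated discs, with dense cores and a period slightly larger than $\ell$.

\paragraph{Conclusions}
In the plane, the dielectric picture of \cite{CS} holds at leading order without any smoothness of the density. The length that limits it is the length of a matching edge, and not the distance between neighbors. It goes beyond the area law, which is only the lower end of the range in Eq.~\eqref{extr}. Our estimates concern the order $\ln N/N$. For a fixed smooth density the expansion in \cite{Xu} is more precise, and Eq.~\eqref{displ} does not resolve correlations of order $1/N$. We have proved that the condition $\omega\to0$ is necessary only for periodic media on the torus, and we leave the general case open.

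\appendix
\section*{Supplemental material}

\subsection*{Evaluation of the \textsc{aoc} in a periodic medium}
We prove Theorem~\ref{th2}. Let $\mathcal N(\lambda)$ be the number of eigenvalues not exceeding $\lambda$. We claim that, along any sequence with $\lambda\to\infty$ and $\eps\to0$,
\begin{equation}\label{count}
\frac{4\pi\mathcal N(\lambda)}{|\Omega|\lambda}\to\begin{cases}\sR&\text{if }\lambda\eps^2\to0,\\1&\text{if }\lambda\eps^2\to\infty.\end{cases}
\end{equation}
Fix a large $L$. Consider the squares of a grid of side $L/\sqrt\lambda$ that lie in $\Omega$ (in a fundamental domain, for the torus), and rescale each to unit side.

If $\lambda\eps^2\to0$, periodic homogenization \cite{JKO} shows that each Dirichlet and Neumann eigenvalue of a square converges to that of $-\nabla\cdot A\nabla$. The convergence is uniform over the squares, because every sequence of translates of the medium has the same limit. If $\lambda\eps^2\to\infty$, continuity of translations in $L^1$ shows that $\rho$ is asymptotically constant in measure on all but a vanishing fraction of the squares. On these squares the eigenvalues converge to those of $-\Delta$, and each remaining square has at most $CL^2$ eigenvalues below $L^2$.

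By Weyl's law, the two limit operators have respectively $\sR L^2/4\pi+o(L^2)$ and $L^2/4\pi+o(L^2)$ eigenvalues below $L^2$, for both boundary conditions. The Dirichlet eigenfunctions of the squares give the lower bound in Eq.~\eqref{count} when $L\to\infty$.

For the upper bound, fix $\delta>0$ and cover the rest of $\Omega$ by $O(L\sqrt\lambda/\delta^2)=o(\lambda)$ disjoint squares of side $\delta/\sqrt\lambda$. Require the extension of $f$ to have zero mean on each small square. On each large square, require $f$ to be orthogonal to the Neumann eigenfunctions with eigenvalue at most $\lambda$. Then Poincar\'e's inequality gives $\lambda\int\rho f^2\le(1+C\delta^2)\int\rho|\nabla f|^2$. Hence $\mathcal N(\lambda/(1+2C\delta^2))$ is at most the number of constraints. Letting $L\to\infty$ and $\delta\to0$ proves Eq.~\eqref{count}.

Thus $1/\lambda_k\sim\sR|\Omega|/(4\pi k)$ for $1\ll k\ll\eps^{-2}$, and $1/\lambda_k\sim|\Omega|/(4\pi k)$ for $k\gg\eps^{-2}$. The indices within a fixed factor of $1$ or of $\eps^{-2}$ contribute $O(1)$ to $\sum_k1/\lambda_k$. This proves Eq.~\eqref{Tper}. If $\eps/\ell\to\infty$, then $\omega\to0$ and Theorem~\ref{th1} gives $E_N\sim T_N$.

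Suppose now that $\eps/\ell\to0$. The function $\sigma-1$ is the divergence of a bounded periodic field. Integration by parts and the trace inequality give $|\int_\Omega(\sigma(x/\eps)-1)f|\le C\eps\|f\|_{H^1(\Omega)}$. So there is a flux of $L^2$ norm $O(\eps)$ between $\rho$ and the uniform density $\rho_0$, and $W(\rho,\rho_0)\le C\eps$ by Step 2. Coupling the samples point by point, we find
\[
\big|E_N(\rho)^{1/2}-E_N(\rho_0)^{1/2}\big|\le2W(\rho,\rho_0)=o(\ell).
\]
Eq.~\eqref{area} for $\rho_0$ completes the proof.

\subsection*{Evaluation of the \textsc{aoc} at the critical period}
We prove Theorem~\ref{th3}. Here $\eps\asymp\ell$. We use the conjugate $F_0^*(h)\coloneqq\sup_q[2h\cdot q-F_0(q)]$, and $\nu^h$ denotes the translate of a measure $\nu$ by $h$.

\textit{The cell problem and the flow.} Mixing and reversing plans shows that $F_0$ is convex and even. The difference $F_0(q)-|q|^2$ is the infimum of the variance of $v$. It is $\Z^2$-periodic, and taking $v$ integer valued shows that it lies in $[0,\frac12]$. Minimizing $\int|v-h|^2d\pi$ over all cell plans gives
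\begin{equation}\label{conj}
F_0^*(h)=|h|^2-W^2(\sigma^h,\sigma).
\end{equation}
Plans with bounded $v$ suffice in Eq.~\eqref{cell}. Indeed, one can replace $v$ by its fractional part where it is large, and restore the mean by adding an independent vector in $\{0,\pm1\}^2$ that is rarely nonzero.

Mollify $F_0$ and take a convex combination with $|q|^2$. For any $\delta>0$ this gives a smooth, even, uniformly convex $U_0$ such that $U_0-|q|^2$ is periodic and $|U_0-F_0|\le\delta$. Let $U$ be the local smooth solution of Eq.~\eqref{MA} with datum $U_0$. The periodic function $\partial_\tau U$ solves the linearized equation. The pure second derivatives of $U$ are periodic subsolutions of it, since $\sqrt{\det}$ is concave. The maximum principle therefore bounds $\det\nabla^2U$ from below and $\nabla^2U$ from above.

The equation thus stays uniformly parabolic and concave. The Evans--Krylov $C^{2,\alpha}$ estimate and Schauder theory \cite{Krylov} then give a smooth solution for all $\tau$, even and uniformly convex in $q$. By the maximum principle the flow is a contraction in the uniform norm. Hence $U$ has a limit $F$ as $\delta\to0$, independent of the regularization, and $|U-F|\le\delta$. Constants may now depend on $\sigma$, $t$ and $U_0$.

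Put $\sg\coloneqq g/\eps$, let $\Gamma$ be the orthogonal projection onto gradients on $\T$, and define
\begin{equation}
V\coloneqq\min\Big\{\int U_0(j):\ \Gamma j=\sg\Big\}.
\end{equation}
The minimizer satisfies $\nabla U_0(j)=2\nabla\phi$ for a periodic $\phi$. Hence $j-\nabla\phi$ is bounded, and $\nabla\phi=\sg-\Gamma(j-\nabla\phi)$. Since $\Gamma$ is bounded on $L^4$,
\begin{equation}\label{V}
\tn j_4+\tn{\nabla\phi}_4\le C,\qquad V=\int\big(2\sg\cdot\nabla\phi-U_0^*(\nabla\phi)\big).
\end{equation}
We shall prove that
\begin{equation}\label{two}
\limsup_{N\to\infty}\big|\eps^{-2}E_N-\E V\big|\le\delta,\qquad\E V\to U(t,0).
\end{equation}
Letting $\delta\to0$ then gives $\eps^{-2}E_N\to F(t,0)$, which is the asymptotic formula of Theorem~\ref{th3}.

\textit{From the matching to a flux.} For $x\in\T$ define
\[
w_i(x)\coloneqq\frac1N\int_0^1K_{s_0}(x-\Br_i-\theta\mu_i)\,d\theta,\qquad
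J\coloneqq\sum_iw_i\frac{\mu_i}\eps,\qquad e\coloneqq\sum_iw_i\frac{|\mu_i|^2}{\eps^2}.
\]
Then $\nabla\cdot J=P_{s_0}\varrho/\eps$, so $\Gamma J=\sg$. Also $\int e=\mathcal C/\eps^2$.

Let $\xi_x$ and $\xi'_x$ be the measures on $\T$ with masses $w_i(x)$ at $\Br_i/\eps$ and at $\Bb_{\pi(i)}/\eps$ respectively. For continuous $f$, both $\int f\,d\xi_x$ and $\int f\,d\xi_x'$ converge to $\int f\sigma$ in $\tn\cdot_1$. To see this, replace $w_i$ by $K_{s_0}(x-\Br_i)/N$, which costs $O(\ell/\sqrt{s_0})=o(1)$. The resulting sum of independent terms has variance $O(1/Ns_0)$, and its mean converges because $\eps\ll\sqrt{s_0}$. The same applies to $\xi_x'$.

For every vector $h$,
\[
e(x)-2h\cdot J(x)\ge W^2(\xi_x^h,\xi_x')-|h|^2\xi_x(\T).
\]
The cost $W^2$ is weakly continuous and bounded by the mass. By Eq.~\eqref{conj}, the right side therefore equals $-F_0^*(h)$ up to an error whose supremum over $|h|\le CM$ tends to zero in $\tn\cdot_1$, for fixed $M$. Choose $h=\nabla\phi^M(x)$, with $\phi^M$ the Lipschitz truncation of $\phi$, and integrate:
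\[
\eps^{-2}E_N\ge\E\int\big(2\sg\cdot\nabla\phi^M-U_0^*(\nabla\phi^M)\big)-\delta-o(1)\ge\E V-\delta-\frac CM-o(1).
\]
The last step uses Eq.~\eqref{trunc} with exponent $4$, Eq.~\eqref{V}, and $|\nabla U_0^*(h)|\le C(1+|h|)$.

\textit{From a flux to a matching.} Fix $M$ and put $L\coloneqq\ell/\kappa$, so that $\eps\ll L\ll\sqrt{s_0}$. Project $j$ pointwise onto the disc of radius $M$, apply $P_{L^2}$, and call the result $j'$. Neither operation increases $\int U_0$. By Eqs.~\eqref{g} and \eqref{V},
\begin{equation}\label{jprime}
|j'|\le M,\qquad|\nabla j'|\le\frac{CM}L,\qquad\int F_0(j')\le V+\delta,\qquad\tn{\Gamma j'-\tilde g/\eps}_2\le\frac CM+o(1).
\end{equation}
Take a fine triangulation of $[-M,M]^2$, with vertices $q_m$ and hat functions $\theta_m$. Take cell plans $\pi_m$ with bounded $v$ and mean $q_m$ such that $\sum_m\theta_m(q)\int|v|^2d\pi_m\le F_0(q)+1/M$.

Under $\pi_m$, let $\pi_m^\eps$ be the law of $(x,v)$, where $x$ is the point $\eps y$ placed in a uniformly chosen period cell. Both $x$ and $x+\eps v$ have density $\rho$. The weights $\vartheta_m\coloneqq\theta_m(j')$ satisfy $\sum_m\vartheta_m=1$, $\sum_m\vartheta_mq_m=j'$ and $|\nabla\vartheta_m|\le C_M/L$. Moving $x$ to $x+\eps v$ according to $u_\mR(x)\sum_m\vartheta_m(x)\pi_m^\eps$ transports $u_\mR\rho$ to a density $\nu$. Its mean cost is at most $\eps^2[\E V+\delta+1/M+o(1)]$.

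We show that $\nu$ is close to $u_\mB\rho$. For smooth $f$ we claim that
\begin{equation}\label{resid}
\int f(\nu-u_\mR\rho)=\sum_m\int u_\mR\vartheta_m(x)\big[f(x+\eps v)-f(x)\big]d\pi_m^\eps=\eps\int j'\cdot\nabla f+\mathrm{Err},
\end{equation}
where $|\mathrm{Err}|\le C_M\eps\big(\|u_\mR-1\|_2+\sqrt{\eps/L}\big)\|\nabla f\|_2$.

Comparing $f$ with its averages on period cells shows that the bracket has norm at most $C_M\eps\|\nabla f\|_2$ in $L^2(\pi^\eps_m)$. So $u_\mR$ can be replaced by $1$. Now split $f=f_1+f_2$ with $f_1=P_{\eps L}f$, so that $\|f_2\|_2\le\sqrt{\eps L}\|\nabla f\|_2$. Since $x$ and $x+\eps v$ have the same law, $f_2$ contributes
\[
\sum_m\int\big[\vartheta_m(x)-\vartheta_m(x+\eps v)\big]f_2(x+\eps v)\,d\pi_m^\eps=O_M(\eps/L)\|f_2\|_2 .
\]
The term $\eps\int j'\cdot\nabla f_2$ obeys the same bound, by integration by parts. For $f_1$ we freeze $\vartheta_m$ and $\nabla f_1$ on each period cell, which produces $\eps\int j'\cdot\nabla f_1$. The error is admissible because $\int\sup_{|x'-x|\le C_M\eps}|\nabla^2f_1(x')|\,dx\le C_M(\eps L)^{-1/2}\|\nabla f\|_2$. This proves Eq.~\eqref{resid}.

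Since $\int f(u_\mB-u_\mR)\rho=\int\tilde g\cdot\nabla f$, Eqs.~\eqref{jprime} and \eqref{resid} give a flux between $\nu$ and $u_\mB\rho$ whose norm $\tn\cdot_2$ is at most $\eps[C/M+o(1)]$. Eq.~\eqref{mix}, with mixing parameter $1/M$, yields $\E W^2(\nu,u_\mB\rho)\le\eps^2[C/M+o(1)]$. We use the triangle inequality and let $N\to\infty$ and then $M\to\infty$. Together with the lower bound, this proves the first part of Eq.~\eqref{two}.

\textit{The limit of $\E V$.} Put $\gamma\coloneqq1/(2\pi N\eps^2)$ and $\tau\coloneqq\gamma\ln(s/s_0)$ for $s\in[s_0,1]$. Then $\gamma\to0$, and the final time $\tau_1\coloneqq\gamma\ln(1/s_0)$ tends to $t$. Let $j_s,h_s,\sg_s$ be the images of $j,\nabla\phi,\sg$ under $P_{s-s_0}$, and set
\[
\Phi(s)\coloneqq\int U(\tau,j_s),\qquad\Psi(s)\coloneqq\int\big(2\sg_s\cdot h_s-U^*(\tau,h_s)\big).
\]
Both equal $V$ at $s=s_0$. The functions $U$ and $U^*$ are minimal at the origin, $U^*(\tau,0)=-U(\tau,0)$, and $\tn{\sg_1}_2^2\le C\gamma$. Hence $\Phi(1)\ge U(\tau_1,0)$ and $\E\Psi(1)\le U(\tau_1,0)+o(1)$. It remains to prove that
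\begin{equation}\label{mono}
\E[\Phi(s_0)-\Phi(1)]\ge-o(1),\qquad\E[\Psi(1)-\Psi(s_0)]\ge-o(1).
\end{equation}

Put $Z\coloneqq\sqrt{s/\gamma}\,\nabla\cdot\sg_s=\sqrt{2\pi Ns}\,P_s\varrho$. For $\Phi$, let $H\coloneqq\sqrt{s/\gamma}\,\nabla j_s$ and $B\coloneqq[\frac12\nabla^2U(\tau,j_s)]^{-1}$. For $\Psi$, let $H\coloneqq\sqrt{s/\gamma}\,\nabla h_s$ and $B\coloneqq\frac12\nabla^2U^*(\tau,h_s)$. In both cases the rows of $H$ are gradients and $C^{-1}\le B\le C$. Eq.~\eqref{MA} reads $\partial_\tau U=(\det B)^{-1/2}$ in the first case and $\partial_\tau U^*=-(\det B)^{-1/2}$ in the second. Integration by parts gives
\begin{subequations}\label{deriv}
\begin{align}
-\frac{d\Phi}{d\tau}&=\int\big[2\tr(H^{\mathsf T}B^{-1}H)-(\det B)^{-1/2}\big],\\
\frac{d\Psi}{d\tau}&=\int\big[2\tr(H^{\mathsf T}BH)-4Z\tr H+(\det B)^{-1/2}\big].
\end{align}
\end{subequations}
Both integrands are at least $-C(1+Z^2)$, and $\E Z^4\le C$. So the range $s\le2s_0$, which has length $\gamma\ln2$ in $\tau$, can be discarded.

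Draw $\ln s$ uniformly in $[\ln2s_0,0]$ and $x$ uniformly in $\T$. Evaluated at $x+\sqrt s\,y$, the fields $B,H,Z$ are jointly stationary in $y\in\R^2$. Parseval's identity gives $\int_{2s_0}^1s^m\|\nabla^{m+1}j_s\|_2^2\,ds\le C_m\|j\|_2^2$, and likewise for $h_s$ and $\sg_s$. Therefore $H$, $Z$ and all their $y$-derivatives have bounded second moments. Moreover $|\nabla_yB|\le C\sqrt\gamma|H|$. The laws are thus tight for locally uniform convergence, and we pass to a limit along a subsequence.

In the limit, $B$ does not depend on $y$ and the rows of $H$ are curl free. In the first case $\tr H=Z$, and in the second $H$ is symmetric. We have $Ns\to\infty$, $\sqrt s/\eps\to\infty$, and $s\to0$ in probability. By the central limit theorem, $Z$ is therefore the centered Gaussian field with covariance $\frac12e^{-|y-y'|^2/8}$. This field is ergodic, while $B$ is unchanged by translations. Averaging a bounded local function of $Z$ over translations shows that $Z$ and $B$ are independent.

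Condition on $B$ and use the spectral representation of $(H,Z)$. At a nonzero frequency with direction $\hat k$, the amplitude of $H$ has the form $v\otimes\hat k$. In the first case $v\cdot\hat k=\hat Z$, and in the second $v=\upsilon\hat k$. Respectively,
\[
2\,\bar v\cdot B^{-1}v\ge\frac{2|\hat Z|^2}{\hat k\cdot B\hat k},\qquad
2(\hat k\cdot B\hat k)|\upsilon|^2-4\operatorname{Re}(\bar\upsilon\hat Z)\ge-\frac{2|\hat Z|^2}{\hat k\cdot B\hat k}.
\]
The zero frequency is absent from $Z$, so it contributes a nonnegative amount. The spectral measure of $Z$ is isotropic with mass $\frac12$. The angular mean of $1/(\hat k\cdot B\hat k)$ is $(\det B)^{-1/2}$, which is the identity behind the flow in \cite{AGGT}. Hence both integrands in Eqs.~\eqref{deriv} have nonnegative mean in the limit. Their negative parts are uniformly integrable, so Fatou's lemma gives Eq.~\eqref{mono}. This completes the proof of Eq.~\eqref{two}.

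\textit{The strict inequalities.} The inequality between arithmetic and geometric means gives $\partial_\tau U\le\frac\sR4\tr(A\nabla^2U)$ and $\partial_\tau U^*\le\frac14\Delta U^*-2$. We compare with these linear equations, let $\delta\to0$, and use Eq.~\eqref{conj}:
\[
t+\E W^2(\sigma^Y,\sigma)\le F(t,0)\le\E F_0(X).
\]
Here $X$ and $Y$ are centered Gaussian vectors with covariances $\frac12\sR tA$ and $\frac12tI$. The left side exceeds $t$, because $\sigma$ is not constant.

Let $w$ be the minimizer in Eq.~\eqref{A}. The path $\sigma^{\theta h}$, $0\le\theta\le1$, is transported by the velocity $-\nabla w(\cdot-\theta h)$. So $W^2(\sigma^h,\sigma)\le\int\sigma|\nabla w|^2=|h|^2-h\cdot Ah$. By Eq.~\eqref{conj}, $F_0(q)\le q\cdot A^{-1}q$. This inequality is strict on a nonempty open set, since $F_0\le|q|^2+\frac12$, $A\le I$ and $A\ne I$. Therefore $F(t,0)<\E[X\cdot A^{-1}X]=\sR t$.

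\subsection*{Evaluation of the extremal \textsc{aoc}}
We prove Theorem~\ref{th4}. All error terms are uniform over $\mP$. Write
\[
|\Omega|\rho=a1_\Omega+D\chi,\qquad D\coloneqq b-a,\qquad0\le\chi\le1_\Omega .
\]
The mean of $\chi$ on $\Omega$ is $\theta\coloneqq(1-a)/D$. Here $t\in(0,1]$ denotes a length, and $f_t\coloneqq P_{t^2}f$. We measure the structure of $\rho$ at this length by
\[
\Theta(t)^2\coloneqq t+\sum_{l\in\Z^2\setminus0}\big(|\hat\chi(l)|^2+|\widehat{1_\Omega}(l)|^2\big)\min\Big(t|l|,\frac1{t|l|}\Big).
\]
Parseval's identity shows that $\Theta$ is small at most lengths:
\begin{equation}\label{few}
\int_0^1\Theta(t)^2\frac{dt}t+\sum_{k\in\Z^2\setminus0}\frac{\Theta(1/|k|)^2}{|k|^2}\le C .
\end{equation}
We also have $\|(1_\Omega)_t-1_\Omega\|_1\le Ct$ and $\|\nabla\chi_t\|_2+\|\nabla(1_\Omega)_t\|_2\le C\Theta(t)/t$. If $G$ is a fixed smooth function of $\chi_t$ and $(1_\Omega)_t$, it follows that
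\begin{equation}\label{swap}
\Big|\int G\,(\chi-\chi_t)\Big|=\Big|\int\chi\,(G-G_t)\Big|\le Ct\|\nabla G\|_2\le C\Theta(t).
\end{equation}

\textit{The infimum.} We apply Lemma~\ref{dual} with $M=\kappa^{-1/5}$ to a sum of radial potentials. Let $\bar\rho(t,y)$ be the mean of $\eta*(a+D\chi)/|\Omega|$ on the circle of radius $t$ about $y$. It is at least $a/|\Omega|$, and at least the mean of $\eta*\rho$ on that circle. Let $\phi_y$ be radial about $y$, with radial derivative $1/(2\pi t\bar\rho(t,y))$ for $\sqrt{s_0}<t<\frac14$ and zero otherwise. Put $f\coloneqq\int\phi_y\,d\varrho(y)$. As in Eq.~\eqref{g}, $\tn{\nabla f}_4\le C\ell$.

The flux of $\nabla\Delta^{-1}(K_{s_0}-1)$ through the circle of radius $t$ about the origin is $1+O(t^2+e^{-t^2/4s_0})$. In Eq.~\eqref{d1} we replace $\tilde g$ by $g$ and use Eq.~\eqref{cov}, where the products of means contribute $O(1/N)$. In polar coordinates, Eqs.~\eqref{d1} and \eqref{d2} give
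\begin{equation}\label{radial}
E_N\ge\frac2N\int_{\sqrt{s_0}}^{1/4}\frac{dt}{2\pi t}\int\frac{\rho(y)}{\bar\rho(t,y)}\,dy-o(\ell^2).
\end{equation}
The circular mean has the Fourier multiplier $J_0(2\pi t|l|)=O((t|l|)^{-1/2})$, and the radius of $\eta$ is less than $t$. Hence $|\Omega|\bar\rho(t,\cdot)=a+D\chi_t+O(\Theta(t))$ in $L^2$. By Eq.~\eqref{swap}, the inner integral in Eq.~\eqref{radial} is
\[
\int_\Omega\frac{a+D\chi}{a+D\chi_t}+O(\Theta(t))=|\Omega|+O(\Theta(t)).
\]
By Eq.~\eqref{few} and the Cauchy--Schwarz inequality, the errors add up to $O(\sqrt{\ln N}/N)$. Thus $E_N\ge|\Omega|\ln N/(2\pi N)-o(\ell^2)$. The uniform density attains this value.

\textit{The supremum: upper bound.} By Theorem~\ref{th1} and Eq.~\eqref{energy}, it suffices to bound $\E\,\mathcal E$. Take a cutoff $\zeta$ supported in $\Omega$, equal to $1$ at distance more than $\kappa$ from $\partial\Omega$, with $|\nabla\zeta|\le C/\kappa$. On the torus take $\zeta=1$. Eqs.~\eqref{energy} and \eqref{meyers} give $\E\int\rho|\nabla(\zeta\varphi-\varphi)|^2=o(\ell^2)$. With $f\coloneqq\zeta\varphi/|\Omega|$, Eqs.~\eqref{J} and \eqref{g} then give
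\[
\E\,\mathcal E=|\Omega|\,\E\int\big(2g\cdot\nabla f-(a+D\chi)|\nabla f|^2\big)+o(\ell^2).
\]
We use the variational principle of Hashin and Shtrikman \cite{HS} with the polarization $c\chi g$, where $c\coloneqq2D/(b+1)$. That is, we insert $D|\nabla f|^2\ge2cg\cdot\nabla f-c^2|g|^2/D$ and maximize over $f$. This gives
\begin{equation}\label{HSb}
\E\,\mathcal E\le|\Omega|\,\E\langle g,\mM g\rangle+o(\ell^2),\qquad\mM\coloneqq\frac{c^2}D\chi+\frac1a\,w\Gamma w,\qquad w\coloneqq1-c\chi .
\end{equation}
The operator $\mM$ is bounded and nonnegative on $L^2$.

Put $e_k\coloneqq e^{2\pi ik\cdot x}$, $\hat k\coloneqq k/|k|$ and $m_k\coloneqq e^{-4\pi^2s_0|k|^2}$. We use Eq.~\eqref{cov} and drop the product of the means, whose contribution is nonpositive:
\[
\E\langle g,\mM g\rangle\le\frac2N\sum_{k,k'\ne0}\frac{m_km_{k'}\hat\rho(k'-k)}{4\pi^2|k||k'|}\langle\hat k'e_{k'},\mM\hat ke_k\rangle .
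\]
The summand is Hermitian in $(k,k')$. We may therefore insert the weight $2|k'|^2/(|k|^2+|k'|^2)$ and take the real part. The right side becomes
\begin{equation}\label{sum}
\frac2N\sum_{k\ne0}\frac{m_k}{4\pi^2|k|^2}\operatorname{Re}\langle v_k,\mM\hat ke_k\rangle,\qquad
v_k\coloneqq\sum_{k'}\hat\rho(k'-k)\,\frac{2m_{k'}|k|\,k'}{|k|^2+|k'|^2}\,e_{k'} .
\end{equation}
Let $t=1/|k|$ and $l=k'-k$. The fraction in $v_k$ differs from $m_k\hat k\,e^{-4\pi^2t^2|l|^2}$ by at most $C\min(t|l|,1/(t|l|))$. Hence $v_k=m_k\rho_t\hat ke_k+O(\Theta(t))$ in $L^2$.

It remains to estimate $I_k\coloneqq\operatorname{Re}\langle\rho_t\hat ke_k,\mM\hat ke_k\rangle$. The function $\bar e_k\,\hat k\cdot\Gamma(w\hat ke_k)$ is obtained from $w$ by the Fourier multiplier $l\mapsto\cos^2\angle(k,k+l)$, taken to be $0$ at $l=-k$. Average this multiplier over $k$ and its rotation $k^\perp$ by a right angle. The result is $\frac12(1+e^{-4\pi^2t^2|l|^2})$, again up to $C\min(t|l|,1/(t|l|))$. Therefore
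\[
\tfrac12(I_k+I_{k^\perp})=\int\rho_t\Big[\frac{c^2}D\chi+\frac{w^2+ww_t}{2a}\Big]+O(\Theta(t)).
\]
We use $w^2\le1-2c\chi+c^2\chi$. The integrand is then affine in $\chi$, so Eq.~\eqref{swap} lets us replace $\chi$ by $\chi_t$. Also $|\Omega|\rho_t=1_\Omega(a+D\chi_t)+O(t)$ in $L^1$. We arrive at
\[
\tfrac12(I_k+I_{k^\perp})\le\frac1{|\Omega|}\int_\Omega\Lambda(\chi_t)+C\Theta(t),\qquad
\Lambda(x)\coloneqq(a+Dx)\Big[\frac{c^2x}D+\frac{1-2cx+\frac12c^2(x+x^2)}a\Big].
\]
For our choice of $c$, this cubic satisfies
\begin{equation}
\Lambda(\theta)=\frac{2a+b-1}{a(b+1)},\qquad
\Lambda(x)=\Lambda(\theta)+\Lambda'(\theta)(x-\theta)-\frac{c^2}{2a}(x-\theta)^2(b-Dx).
\end{equation}
On $[0,1]$ it thus lies below its tangent at $\theta$. The mean of $\chi_t$ on $\Omega$ is $\theta+O(t)$, so $\frac12(I_k+I_{k^\perp})\le\Lambda(\theta)+C\Theta(t)$ at every length.

Finally, $\sum_{k\ne0}m_k^2/(4\pi^2|k|^2)\sim\ln N/4\pi$, while $\sum_{k\ne0}m_k\Theta(1/|k|)/|k|^2\le C\sqrt{\ln N}$ by Eq.~\eqref{few}. Eqs.~\eqref{HSb} and \eqref{sum} now give $E_N\le\Lambda(\theta)|\Omega|\ln N/(2\pi N)+o(\ell^2)$.

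\textit{The supremum: attainment.} Take $a<a'<1<b'<b$. Fill the unit cell, up to a null set, with disjoint discs. Let $\sigma=b'$ on a concentric core of each disc and $\sigma=a'$ on its coating, with the radii chosen so that $\sigma$ has mean one on each disc. This is the Hashin--Shtrikman assemblage, whose effective conductivity is exactly \cite{HS}
\[
A=\frac{a'(b'+1)}{2a'+b'-1}\,I .
\]
Take $\eps\sim\ln N/\sqrt N$. The density $\rho\propto\sigma(x/\eps)$ belongs to $\mP$ for large $N$, and Theorem~\ref{th2} gives $E_N\sim\sR|\Omega|\ln N/(2\pi N)$. Letting $a'\to a$ and $b'\to b$ completes the proof.

\begin{thebibliography}{99}
\bibitem{AKT} M.~Ajtai, J.~Koml\'os, and G.~Tusn\'ady, Combinatorica \textbf{4}, 259 (1984).
\bibitem{CLPS} S.~Caracciolo, C.~Lucibello, G.~Parisi, and G.~Sicuro, Phys. Rev. E \textbf{90}, 012118 (2014).
\bibitem{AST} L.~Ambrosio, F.~Stra, and D.~Trevisan, Probab. Theory Relat. Fields \textbf{173}, 433 (2019).
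\bibitem{CS} S.~Caracciolo and G.~Sicuro, Phys. Rev. Lett. \textbf{115}, 230601 (2015), arXiv:1510.02320.
\bibitem{AGT} L.~Ambrosio, M.~Goldman, and D.~Trevisan, Electron. J. Probab. \textbf{27} (2022), arXiv:2110.14372.
\bibitem{BC} D.~Benedetto and E.~Caglioti, J. Stat. Phys. \textbf{181}, 854 (2020).
\bibitem{Xu} Y.~Xu, \textit{Random matching between distinct distributions in two dimensions}, arXiv:2610.40509.
\bibitem{AGlT} L.~Ambrosio, F.~Glaudo, and D.~Trevisan, Discrete Contin. Dyn. Syst. \textbf{39}, 7291 (2019).
\bibitem{GH} M.~Goldman and M.~Huesmann, Ann. Probab. \textbf{50}, 1446 (2022).
\bibitem{CM} N.~Clozeau and F.~Mattesini, \textit{Annealed quantitative estimates for the quadratic 2D-discrete random matching problem}, arXiv:2303.00353.
\bibitem{AGGT} V.~Armegioiu, M.~Goldman, F.~Grotto, and D.~Trevisan, \textit{Exact asymptotics for the 2D Euclidean random matching problem}, arXiv:2609.08717.
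\bibitem{Stein} E.~M.~Stein, \textit{Singular Integrals and Differentiability Properties of Functions} (Princeton University Press, 1970), Chap.~VI.
\bibitem{Meyers} N.~G.~Meyers, Ann. Scuola Norm. Sup. Pisa \textbf{17}, 189 (1963); K.~Gr\"oger, Math. Ann. \textbf{283}, 679 (1989); T.~Gallou\"et and A.~Monier, Rend. Mat. Appl. \textbf{19}, 471 (1999).
\bibitem{BB} J.-D.~Benamou and Y.~Brenier, Numer. Math. \textbf{84}, 375 (2000); R.~Peyre, ESAIM Control Optim. Calc. Var. \textbf{24}, 1489 (2018).
\bibitem{AF} E.~Acerbi and N.~Fusco, Arch. Ration. Mech. Anal. \textbf{86}, 125 (1984); L.~C.~Evans and R.~F.~Gariepy, \textit{Measure Theory and Fine Properties of Functions} (CRC Press, 1992), Sec.~6.6.
\bibitem{JKO} V.~V.~Jikov, S.~M.~Kozlov, and O.~A.~Oleinik, \textit{Homogenization of Differential Operators and Integral Functionals} (Springer, 1994).
\bibitem{Wol} G.~Wolansky, \textit{Minimizers of Dirichlet functionals on the $n$-torus and the weak KAM theory}, arXiv:math/0702743.
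\bibitem{HS} Z.~Hashin and S.~Shtrikman, J. Appl. Phys. \textbf{33}, 3125 (1962); G.~W.~Milton, \textit{The Theory of Composites} (Cambridge University Press, 2002).
\bibitem{Krylov} N.~V.~Krylov, \textit{Nonlinear Elliptic and Parabolic Equations of the Second Order} (Reidel, 1987).
\end{thebibliography}
\end{document}
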